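\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Model theoretic dynamics over a stable theory is simple}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 03C45; Secondary 03C10, 03C52, 03C95}
\thanks{\textit{Key words and phrases}. Group actions, existentially closed models, simple theories, Independence Theorem.}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\qftp}{qftp}
\DeclareMathOperator{\theo}{Th}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ur}{U}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\Ls}{\mathrm{Ls}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fF}{\mathfrak{F}}
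\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0
\hbox to 0pt{\mathchardef\nn=12854\hss$#1\nn$\kern1.4\wd0\hss}
\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0 \hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
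\def\nind{\mathop{\mathpalette\notind{}}}

\begin{document}

\begin{abstract}
Let $T$ be a universal theory with amalgamation whose quantifier free formulas are stable. We prove that, for every monoid $G$, the existentially closed actions of $G$ on models of $T$ form a simple class. If $G$ is a group, then non-dividing is independence of orbits, and the Independence Theorem holds for Lascar strong types over every set. This frees Hoffmann's simplicity theorem from the splitting of algebraic closures, from elimination of imaginaries and from the existence of both model companions. Neither of the two remaining assumptions can be dropped.

In Hoffmann's setting we show that algebraic closures always split and that $n$-amalgamation over models holds for all $n$. For virtually polycyclic groups we prove that superstability turns into supersimplicity, with a sharp bound on the rank.
\end{abstract}
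\maketitle

\tableofcontents

\section{Introduction}
\subsection{Motivation}
A motion which has to obey laws seems harder to describe than a free one. The model theory of fields supports this impression: fields with one automorphism have a model companion, and fields with two commuting automorphisms do not. We will see that, as far as simplicity is concerned, the laws do not matter at all.

Chatzidakis and Pillay \cite{ChaPil} proved that a stable theory with a generic automorphism is simple, provided that the model companion exists. Pillay \cite{Pil} removed this proviso by developing forking for existentially closed structures. Hoffmann \cite{Hof} replaced the automorphism by an action of an arbitrary group $G$. Write $T_G$ for the theory of $G$-actions on models of $T$. His main result \cite[Theorems 4.21 and 4.22]{Hof} states that the model companion $T_G^{\mc}$ satisfies the Independence Theorem over a model and is simple, and that its forking is computed on $G$-orbits. It has four assumptions:
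\begin{enumerate}
\item[(a)] $T$ has a stable model companion $T^{\mc}$ with quantifier elimination;
\item[(b)] $T^{\mc}$ eliminates imaginaries;
\item[(c)] $T_G^{\mc}$ exists;
\item[(d)] algebraic closures split over the monster model of $T_G^{\mc}$.
\end{enumerate}
Condition (d) is a form of boundedness of the absolute Galois group. In \cite[Remark 4.24]{Hof} it is argued that some such condition is necessary, because of fields with an action of the infinite dihedral group. Beyarslan and Kowalski \cite{BK} later showed that these fields have no model companion.

For fields more is now known. Models of $T_G^{\mc}$ are bounded, by an argument of \cite{BK} which Yanagawa \cite[Corollary 10.4.5]{Yan} extended to all groups, so (d) is automatic. On the other hand, (c) is very restrictive: among finitely generated groups it holds only for finite and free ones \cite{Yan}. Outside the reach of (c), Hyttinen and Kangas \cite{HK} treat simplicity of fields with commuting automorphisms in an abstract elementary class. The general criteria of Blossier and Martin-Pizarro \cite{BMP} and of Schilling \cite{Sch} concern first order theories and assume a form of (d). Our aim is a theorem for all stable theories and all groups, with none of (b), (c), (d).

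\subsection{Summary of results}
Let $T$ be a universal theory with the amalgamation property in which no quantifier free formula has the order property. This is what remains of (a) when we do not ask for $T^{\mc}$ to exist. Let $\ind$ be the independence relation of $T$, and for subsets of a structure with a $G$-action put, as in \cite{Hof},
$$A\ind^{\circ}_E B\quad\iff\quad G\cdot A\ind_{G\cdot E}G\cdot B.$$
Simplicity of a universal theory refers to its existentially closed models (Definition \ref{def.simple}). If there is a model companion, it is the usual simplicity of all its completions.

\begin{theoremA}[Theorems \ref{thm.IT}, \ref{thm.div} and \ref{thm.monoid}]
For every monoid $G$, the theory $T_G$ is simple. If $G$ is a group, then non-dividing in $T_G$ coincides with $\ind^\circ$, and it satisfies extension and the Independence Theorem for Lascar strong types over every set.
\end{theoremA}

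In particular, $T_G^{\mc}$ is simple whenever it exists (Corollary \ref{cor.fo}). The hypotheses cannot be relaxed in either of the two obvious ways, even for $G=\ZZ/2\ZZ$ and even if both model companions exist. Stability cannot be weakened to supersimplicity (Example \ref{ex.simple}), and amalgamation cannot be omitted (Example \ref{ex.noAP}). In the absence of $T_G^{\mc}$, Lascar strong types cannot be replaced by types over existentially closed models (Example \ref{ex.noIT}).

The proof of Theorem A uses no Galois theory. Write $G=F/K$ with $F$ free. An action of $F$ extends to arbitrarily saturated structures, so the Independence Theorem for $F$ can be proved in the classical way. Its solution is an $F$-structure containing copies of the given $G$-structures. These copies are fixed pointwise by $K$, so they generate a $G$-structure, and this is a solution for $G$. The only difficulty is that equal types may become different when we pass from $G$ to $F$. We overcome it by the pigeonhole principle on an indiscernible sequence.

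Galois theory gives more when it is available.

\begin{theoremB}[Proposition \ref{prop.full} and Theorem \ref{thm.n}]
Let $G$ be a group and assume (a), (b) and (c). Then (d) holds, and $T_G^{\mc}$ has $n$-amalgamation over every model, for all $n$. Without (c), the same conclusions hold over all existentially closed models containing one fixed small model.
\end{theoremB}

The last result extends \cite[Corollary 4.28(2)]{Hof}, which covers finite groups. The symbol $\otimes$ denotes the natural product of ordinals.

\begin{theoremC}[Theorem \ref{thm.super} and Example \ref{ex.rank}]
If $T$ is superstable and $G$ is virtually polycyclic, then $T_G$ is supersimple. More precisely, if $G$ has a poly-$\ZZ$ subgroup of Hirsch length $h$ and index $m$, then
$$\SU(a/E)\leqslant(\omega^h\cdot m)\otimes\Ur(a/G\cdot E).$$
The bound is attained for all $h$ and $m$.
\end{theoremC}

For monoids we prove simplicity, but we do not describe dividing. This and the other remaining problems are listed in Section \ref{sec.post}.

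\section{Prelude}
\subsection{Preliminaries and conventions}
Languages may be many-sorted and tuples may be infinite. We identify a set with a tuple enumerating it, write $AB$ for $A\cup B$, and write $\langle A\rangle$ for the substructure generated by $A$.

Let $U$ be a universal theory. We recall the framework of \cite{Pil,BY}; see also \cite{Kam}. The \emph{type} of a tuple is the set of existential formulas which it satisfies. A \emph{monster model} of $U$ is an existentially closed model $\fM$ which is $\kappa$-saturated and strongly $\kappa$-homogeneous for such types. Here $\kappa=\beth_\kappa$ is large, and \emph{small} means of cardinality less than $\kappa$. Every model of $U$ is a small substructure of some monster model. Subsets and tuples of $\fM$ are small unless stated otherwise. A \emph{model in $\fM$} is a small substructure which is an existentially closed model of $U$. We use the following standard facts freely.

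\begin{fact}\label{fact.ec}
\begin{enumerate}
\item Types are maximal: $\tp(a)\subseteq\tp(b)$ implies $\tp(a)=\tp(b)$.
\item Every small set is contained in a model in $\fM$. If $N$ is such a model, then every small model of $U$ extending $N$ embeds into $\fM$ over $N$, and every embedding $N\to\fM$ preserves types.
\item Indiscernible sequences can be stretched to any small order type. From a sufficiently long sequence one can extract an $E$-indiscernible one, each finite part of which has the type over $E$ of an increasing part of the given sequence.
\end{enumerate}
\end{fact}

Two tuples are \emph{neighbours over $E$} if they lie on a common infinite $E$-indiscernible sequence. The transitive closure $\equiv^{\Ls}_E$ of this relation is the finest bounded $E$-invariant equivalence relation. Its classes are the \emph{Lascar strong types}. A type $p(x,b)=\tp(a/Eb)$ \emph{divides} over $E$ if $\bigcup_{i}p(x,b_i)$ has no realization, for some $E$-indiscernible sequence $(b_i)_{i<\omega}$ with $b_0=b$.

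\begin{definition}\label{def.simple}
The theory $U$ has the \emph{tree property} if there are existential formulas $\varphi(x,y)$ and $\psi(y_1,\dots,y_k)$, and tuples $(b_\eta)_{\eta\in\omega^{<\omega}}$ in a model of $U$, such that:
\begin{itemize}
\item $\psi(y_1,\dots,y_k)\wedge\bigwedge_{i\leqslant k}\varphi(x,y_i)$ is inconsistent with $U$;
\item $\psi(b_{\eta i_1},\dots,b_{\eta i_k})$ holds for all $\eta$ and all $i_1<\dots<i_k$;
\item $\{\varphi(x,b_{\nu|n})\mid n<\omega\}$ is realized in that model, for every $\nu\in\omega^\omega$.
\end{itemize}
Otherwise $U$ is \emph{simple}.
\end{definition}

\begin{fact}[{\cite[Section 6]{DGK}}]\label{fact.tp}
The theory $U$ is simple if and only if dividing has local character in every monster model of $U$. That is, for some cardinal $\mu$, the type of a finite tuple over a set $B$ does not divide over some subset of $B$ of cardinality at most $\mu$.
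\end{fact}

If $U$ has a model companion, then every formula is existential modulo the companion, and all these notions have their usual first order meaning.

\subsection{Stable theories and actions}
Except in Subsection \ref{sub.ex}, we assume the following.
\begin{quote}
\emph{$T$ is a universal $\cL$-theory with the amalgamation property, and no quantifier free formula has the order property in a model of $T$.}
\end{quote}
Let $\fD$ be a monster model of $T$. By amalgamation, types in $\fD$ are determined by their quantifier free parts, so every isomorphism between small substructures extends to an automorphism. We write $\qftp$ and $\equiv^{\fD}$ for these types, and $\ind$ for non-dividing in $\fD$. Replacing $\fD$ by a larger monster model does not change $\ind$. In the terminology of positive logic, $T$ is stable and thick. Hence we have the following; see \cite{BY,BYthick}, \cite[Section 5]{BL} or \cite{Kam}.

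\begin{fact}\label{fact.stable}
The relation $\ind$ satisfies invariance, monotonicity, base monotonicity, symmetry, transitivity, finite character and extension over all sets. There is an infinite cardinal $\lambda\geqslant|\cL|$ such that for all $A$ and $B$ we have $A\ind_{B_0}B$ for some $B_0\subseteq B$ with $|B_0|\leqslant|A|+\lambda$. Lascar strong types are stationary: if $a\equiv^{\Ls}_Ea'$, $a\ind_EB$ and $a'\ind_EB$, then $a\equiv^{\fD}_{EB}a'$.
\end{fact}

We fix this $\lambda$. If $T^{\mc}$ exists, Fact \ref{fact.stable} is classical stability theory.

\begin{lemma}\label{lem.fs}
If $\qftp(a/Y)$ is finitely satisfiable in $Y$, then it is stationary, and its non-forking extensions are finitely satisfiable in $Y$. In particular, types over existentially closed models of $T$ are stationary.
\end{lemma}

\begin{proof}
Extend the type to a global quantifier free type $q$ finitely satisfiable in $Y$. Then $q$ is $Y$-invariant and does not divide over $Y$. Let $a'\equiv^{\fD}_Ya$, and let $I$ be a Morley sequence of $q$ over $Yaa'$. Both $aI$ and $a'I$ are $Y$-indiscernible, so $a\equiv^{\Ls}_Ya'$. Now apply Fact \ref{fact.stable}.
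\end{proof}

\begin{definition}
For a monoid $G$, let $\cL^G=\cL\cup\{\sigma_g\mid g\in G\}$. The universal theory $T_G$ consists of $T$ and of axioms saying that each $\sigma_g$ is an $\cL$-embedding, that $\sigma_1=\id$ and that $\sigma_g\sigma_h=\sigma_{gh}$. Its models are called \emph{$G$-structures}.
\end{definition}

\begin{remark}
In \cite{Hof} the theory $T$ is not required to be universal, but the proofs embed substructures with a $G$-action into models of $T_G$. In effect they concern $(T_\forall)_G$, and under (a) the theory $T_\forall$ satisfies our assumptions. This reading is necessary. By the theorems of Artin--Schreier and Tarski, $\CC$ with complex conjugation is existentially closed among algebraically closed fields with an involution, and it defines an infinite linear order.
\end{remark}

Let $\fC$ be a monster model of $T_G$, and choose $\fD$ so that $\fC$ is a small $\cL$-substructure of it. The symbols $\tp$ and $\equiv$ without a superscript $\fD$ refer to $\fC$. If $X\subseteq\fD$ is a $G$-structure and $f\in\aut(\fD)$, then $f(X)$ always carries the transported action $f\sigma_gf^{-1}$.

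\begin{lemma}[Gluing]\label{lem.glue}
Let $G$ be a group, and let $X,Y\subseteq\fD$ be $G$-structures with a common $G$-substructure $Z$. If $X\ind_ZY$ and $\qftp(X/Z)$ is stationary, then both actions extend to one action on $\langle XY\rangle$.
\end{lemma}

\begin{proof}
Extend $\sigma^Y_g$ to $\tau\in\aut(\fD)$, and let $x$ enumerate $X$. The tuples $\tau(x)$ and $\sigma^X_g(x)$ have the same stationary type over $Z$, and both are independent from $Y$ over $Z$. So they have the same type over $Y$, and $\sigma_g^X\cup\sigma_g^Y$ extends to an automorphism of $\langle XY\rangle$. The group law holds on the generators.
\end{proof}

\subsection{Why the assumptions are needed}\label{sub.ex}
In both examples $G=\{1,\sigma\}$ has order two. We use the fact that a Fra\"iss\'e class in a finite language which is uniformly locally finite has a limit with quantifier elimination \cite[Theorem 7.4.1]{Hod}.

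\begin{example}[A supersimple base]\label{ex.simple}
Let $R$ be a binary and $Q$ a $6$-ary relation symbol. Call a triple $(x,y,z)$ \emph{bad} if $R(x,y)\wedge R(y,z)\wedge\neg R(x,z)$. Let $T$ say that if two bad triples $t,t'$ differ in every coordinate, then exactly one of $Q(t,t')$ and $Q(t',t)$ holds.

Any union of models of $T$ which agree on their intersections can be completed to a model: first complete $R$ arbitrarily, and then orient the remaining pairs of bad triples. Hence $T$ has a model completion, in which the relation $A\cap B\subseteq E$ satisfies the Independence Theorem. By \cite{KimPi}, the theory $T^{\mc}$ is supersimple of rank one.

In a model of $T_G$, a bad triple $t$ cannot consist of points moved by $\sigma$, because $\sigma$ exchanges $Q(t,\sigma t)$ with $Q(\sigma t,t)$. So $R$ is transitive on the moved points. Conversely, if $\sigma$ preserves $R$ and $R$ is transitive on the moved points, then $\sigma$ exchanges no two bad triples which differ in every coordinate. Hence $Q$ can be defined, or completed, equivariantly.

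It follows that finite models of $T_G$ amalgamate: on the moved points take the transitive closure of the union of the two relations $R$, and then complete $Q$. So $T_G^{\mc}$ exists. In it, $R$ is transitive on the moved points and has arbitrarily long strict chains. Thus $T_G^{\mc}$ has the strict order property.
\end{example}

\begin{example}[No amalgamation]\label{ex.noAP}
Let $\mathfrak{A}$ have three sorts: an infinite set $X$, the set $P=X^2$, and $S=\{0,1\}$. The language contains the two projections $P\to X$, the flip $P\to P$, and a relation $Q(p,q,r,s)$. This relation holds when $s=0$ and $(p,q,r)$ has the form $((x,y),(y,z),(z,x))$. The theory $\theo(\mathfrak A)$ is $\omega$-stable. It is model complete, since both $s=0$ and $s=1$ are expressed by existential formulas. Let $T$ be its universal part. A model of $T$ is a graph, possibly with loops, together with a subset of $S$.

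If $\sigma$ moves no element of $S$, then the $G$-structure embeds into a model of $T_1$. This is the theory of $\mathfrak A$ with an involution which fixes $S$ and has infinitely many fixed and infinitely many moved points in $X$.

If $\sigma$ exchanges $0$ and $1$, then $Q$ is empty, so the graph has no triangles and no loops. The $G$-structure then embeds into a model of $T_2$. This is the theory of the Fra\"iss\'e limit of finite triangle-free graphs with an involution, where $P$ is the set of oriented edges and $\sigma$ exchanges the two elements of $S$.

Both $T_1$ and $T_2$ extend $T_G$, and both are model complete. For $T_2$, note that adjacency is existential and that non-adjacency is equivalent to having a common neighbour. The action on $S$ prevents any embedding between a model of $T_1$ and a model of $T_2$. Hence $T_G^{\mc}$ exists, and its completions are $T_1$ and $T_2$. The fixed vertices in $T_2$ form the generic triangle-free graph, which is not simple.
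\end{example}

\section{Galois groups of existentially closed actions}\label{sec.galois}
In this section $G$ is a group, and $T^{\mc}$ exists and eliminates imaginaries. The results are needed only in Subsection \ref{sub.n}. The closures $\acl$ and $\dcl$ are taken in $\fD$, and $\gal(A)$ is the profinite group of elementary permutations of $\acl(A)$ over $A$. We use the Galois correspondence, and the fact that $\qftp(B/A)$ is stationary if $\dcl(AB)\cap\acl(A)=\dcl(A)$ \cite[Subsections 3.2 and 3.4]{Hof}. Put $\mu=|G|+\aleph_0$.

The next lemma is the argument of \cite[Lemma 3.5]{BK} for fields; compare \cite{Yan}.

\begin{lemma}\label{lem.dense}
We have $\dcl(\fC)=\fC$, and $\gal(\fC)$ has a dense subgroup of cardinality at most $\mu$.
\end{lemma}

\begin{proof}
By existential closedness, a quantifier free formula with finitely many solutions gains no new ones in a $G$-structure extending $\fC$. So there is no such proper extension inside $\acl(\fC)$. In particular $\dcl(\fC)=\fC$.

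Extend each $\sigma_g$ to an elementary permutation of $\acl(\fC)$. This gives an action of the free group $F$ on the set $G$, in which the kernel $K$ of $F\to G$ acts through $\gal(\fC)$. The fixed points of $K$ form a $G$-structure, so they are just $\fC$. By the Galois correspondence, the image of $K$ is dense.
\end{proof}

\begin{definition}
A model $M$ in $\fC$ is \emph{full} if $\gal(\fC)$ acts faithfully on $\acl(M)$.
\end{definition}

Every model containing a full model is full.

\begin{prop}\label{prop.full}
\begin{enumerate}
\item There is a full model in $\fC$.
\item If $T_G^{\mc}$ exists, then every model in $\fC$ is full.
\item If $M$ is full and $M\subseteq A\subseteq\fC$, then
$$\acl(A)=\dcl\big((\acl(A)\cap\fC)\cup\acl(M)\big).$$
\end{enumerate}
Hence, if $T_G^{\mc}$ exists, algebraic closures split in the sense of \cite[Definition 4.19]{Hof}.
\end{prop}

\begin{proof}
(1) By Lemma \ref{lem.dense}, $\gal(\fC)$ has at most $2^\mu$ open subgroups. For each of them which is the stabilizer of an element of $\acl(\fC)$, choose such an element. Take $M$ so that $\acl(M)$ contains all the chosen elements.

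(2) Let $d\in\acl(\fC)$, and let its orbit be $\theta(\fD,b)$, of size $n$, with $b$ in $\fC$. Consider the tuples $b'$ in $\fC$ with $|\theta(\fD,b')|=n$. Put $b'\sim b''$ if $\theta(\fD,b')$ and $\theta(\fD,b'')$ are isomorphic $\gal(\fC)$-sets. This means that the graph of some bijection between them has its code in $\fC$. By compactness, finitely many formulas suffice to code all $n$-element sets of pairs. So, by quantifier elimination in $\fD$, the relation $\sim$ is $\emptyset$-definable in $\fC$.

By Lemma \ref{lem.dense} it has at most $2^\mu$ classes, hence finitely many by saturation. So every class meets $M\preceq\fC$. Thus the orbit of $d$ is isomorphic to a $\gal(\fC)$-subset of $\acl(M)$, and whatever fixes $\acl(M)$ pointwise fixes $d$.

(3) Put $A'=\acl(A)\cap\fC$. The image of $\gal(\fC)$ in $\gal(A')$ is closed and has fixed set $A'$, so it is all of $\gal(A')$. By fullness, an element of $\gal(A')$ fixing $\acl(M)$ is therefore trivial. The Galois correspondence gives the claim.
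\end{proof}

Call $A\subseteq\fC$ \emph{closed} if it is $G$-invariant and $\acl(A)\cap\fC=A$. The following is \cite[Fact 4.9]{Hof} without the model companion.

\begin{lemma}\label{lem.closed}
Every $\cL^G$-embedding $j$ of a closed set $A$ into $\fC$ preserves types.
\end{lemma}

\begin{proof}
Choose models $N\supseteq A$ and $N'\supseteq j(A)$ in $\fC$. Since $A$ is closed, $\qftp(N/A)$ is stationary. Extend $j$ to $f\in\aut(\fD)$ with $f(N)\ind_{j(A)}N'$. Glue $f(N)$ and $N'$ by Lemma \ref{lem.glue}, and embed the result into $\fC$ over $N'$. This extends $j$ to an embedding of $N$, and Fact \ref{fact.ec}(2) applies.
\end{proof}

\section{With or without a model companion}
We return to the standing assumptions on $T$. Except in Subsection \ref{sub.monoid}, $G$ is a group.

\subsection{Independence of orbits}
The relation $\ind^\circ$ depends only on quantifier free $\cL^G$-types, and on $G$-invariant sets it agrees with $\ind$. From Fact \ref{fact.stable} it inherits monotonicity, base monotonicity, symmetry, transitivity and finite character. It also inherits local character, with the bound $|A|+|G|+\lambda$.

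\begin{lemma}[Extension]\label{lem.ext}
For all $A,B,E\subseteq\fC$ there is $A'\equiv_EA$ with $A'\ind^\circ_EB$.
\end{lemma}

\begin{proof}
We may assume that $E$ is $G$-invariant. Let $n$ enumerate a model $N\supseteq ABE$ in $\fC$. Let $n'$ be the second term of a Morley sequence in $\fD$ over $E$ which starts with $n$. Then $n'$ enumerates a copy $N'$ of $N$, with the transported action $\sigma'$. We have $n'\ind_EN$ and $n'\equiv^{\Ls}_En$ in $\fD$.

Extend $\sigma_g|_N$ to $\tau\in\aut(\fD)$. As $\tau(E)=E$, in $\fD$ we get
$$\tau(n')\equiv^{\Ls}_E\tau(n)=\sigma_g(n)\equiv^{\Ls}_E\sigma'_g(n').$$
The last equivalence is $n\equiv^{\Ls}_En'$ with the coordinates permuted. Both $\tau(n')$ and $\sigma_g'(n')$ are independent from $N$ over $E$, so they have the same type over $N$. Therefore $\sigma_g\cup\sigma'_g$ preserves quantifier free types, and $\langle NN'\rangle$ is a $G$-structure.

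Let $e$ embed it into $\fC$ over $N$. By Fact \ref{fact.ec}(2) we have $e(n')\equiv_En$, and clearly $e(n')\ind^\circ_EN$.
\end{proof}

\begin{remark}\label{rem.morley}
By extension and Fact \ref{fact.ec}(3), every tuple $b$ starts an arbitrarily long \emph{Morley sequence} over $E$, that is, an $E$-indiscernible sequence with $b_i\ind^\circ_Eb_{<i}$. Suppose that its length is a regular cardinal greater than $|X|+|G|+\lambda$. Then local character gives $X\ind^\circ_{Eb_{<i}}b_i$ for some $i$, and so $b_i\ind^\circ_EX$.
\end{remark}

\begin{definition}
A pair of tuples $(a,a')$ is \emph{amalgamable over $E$} if the following holds. Whenever $a\ind^\circ_EA$, $a'\ind^\circ_EB$ and $A\ind^\circ_EB$, there is $c$ with
$$c\equiv_{EA}a,\qquad c\equiv_{EB}a',\qquad c\ind^\circ_EAB.$$
\end{definition}

This property is symmetric in $a$ and $a'$, and it is invariant under automorphisms over $E$.

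\subsection{Free groups}
For an infinite cardinal $\mu$, call a substructure of $\fD$ \emph{$\mu$-rich} if it realizes all types, in the sense of $\fD$, in at most $\mu$ variables over its subsets of cardinality at most $\mu$. A rich substructure is an existentially closed model of $T$.

The next lemma is a version of Shelah's finite satisfiability lemma for stable systems \cite[Chapter XII]{She}. We give a proof which needs no quantifiers.

\begin{lemma}\label{lem.key}
Let $N_1,N_2,N_3\subseteq\fD$ contain $D$ and be independent over $D$. Suppose that $D$, $N_1$ and $N_3$ are $\lambda$-rich, and that $N_2$ is $(|D|+\lambda)$-rich. Let $X_2\supseteq N_1N_2$ and $X_3\supseteq N_1N_3$ satisfy $X_2\ind_{N_1}X_3$. Then $\qftp(X_2X_3/N_2N_3)$ is finitely satisfiable in $N_2N_3$, and hence stationary.
\end{lemma}

\begin{proof}
For $i=2,3$, take finite tuples $c_i$ in $X_i$ and $b_i$ in $N_i$. Choose existentially closed models $D_0\subseteq C$ of $T$, of cardinality at most $\lambda$, such that
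$$D_0\subseteq D,\qquad b_2b_3\ind_{D_0}D,\qquad C\subseteq N_1,\qquad b_2c_2\ind_CN_1.$$
By transitivity, $b_2b_3\ind_{D_0}N_1$ and $b_2c_2\ind_Cb_3c_3$.

Choose $C'\subseteq D$ with $C'\equiv^{\fD}_{D_0}C$. Stationarity over $D_0$ gives $C'b_2b_3\equiv^{\fD}Cb_2b_3$. By richness there are $c_2'$ in $N_2$ and $c_3'$ in $N_3$ with
$$C'b_2c_2'\equiv^{\fD}Cb_2c_2,\qquad c_2'\ind_{C'b_2}D,\qquad C'b_3c_3'\equiv^{\fD}Cb_3c_3.$$
Since $b_2\ind_{C'}D$, we get $b_2c_2'\ind_{C'}D$. Together with $N_2\ind_DN_3$, this gives $b_2c_2'\ind_{C'}b_3c_3'$. By stationarity over $C'$ we conclude that $c_2'c_3'\equiv^{\fD}_{b_2b_3}c_2c_3$.
\end{proof}

Let $F$ be a free group, and let $\fF\subseteq\fD$ be a monster model of $T_F$. The following lemma is the only place where freeness is used.

\begin{lemma}\label{lem.rich}
For every small $\mu\geqslant\lambda$, every $E\subseteq\fF$ is contained in a $\mu$-rich model in $\fF$ of cardinality at most $2^{|E|+|F|+\mu}$.
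\end{lemma}

\begin{proof}
Let $N$ be a model in $\fF$. Extending the free generators from $N$ to automorphisms of $\fD$ makes $\fD$ an $F$-structure extending $N$. Its small $F$-substructures containing $N$ embed into $\fF$ over $N$. So every type over $N$ in the sense of $\fD$ is realized in $\fF$. Now take the union of a suitable chain of models of length $\mu^+$.
\end{proof}

The next proof follows the pattern of \cite{ChaPil,Pil}.

\begin{prop}\label{prop.free}
Let $D$ be a $\lambda$-rich model in $\fF$, and let $a\equiv_Da'$ in $\fF$. Then $(a,a')$ is amalgamable over $D$ in $\fF$.
\end{prop}

\begin{proof}
Let $a\ind^\circ_DA$, $a'\ind^\circ_DB$ and $A\ind^\circ_DB$. By Lemmas \ref{lem.ext} and \ref{lem.rich}, we choose the following models in $\fF$, in this order:
\begin{itemize}
\item a $(|D|+\lambda)$-rich $N_2\supseteq DA$ with $N_2\ind^\circ_{DA}aB$;
\item a $\lambda$-rich $N_3\supseteq DB$ with $N_3\ind^\circ_{DB}a'N_2$;
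\item a $\lambda$-rich $N_1\supseteq Da$ with $N_1\ind^\circ_{Da}N_2$;
\item $N_1'$ with $N_1'a'\equiv_DN_1a$ and $N_1'\ind^\circ_{Da'}N_3$;
\item a model $N$ containing all of the above.
\end{itemize}
By transitivity, $N_1\ind_DN_2$, $N_1'\ind_DN_3$ and $N_2\ind_DN_3$.

Extend the $F$-isomorphism $N_1'\to N_1$ to $f\in\aut(\fD/D)$ with $f(N)\ind_{N_1}N$. By Lemma \ref{lem.glue}, $X=\langle Nf(N)\rangle$ is an $F$-structure. From $f(N_3)\ind_DN_1$ we get $f(N_3)\ind_DN$. So $N_1,N_2,f(N_3)$ are independent over $D$.

By stationarity over $D$, there is $h\in\aut(\fD/N_2)$ such that $hf$ is the identity on $N_3$. By extension we may assume that $h(X)\ind_{N_2N_3}N$. The actions on $h(X)$ and on $N$ agree on $\langle N_2N_3\rangle$. Apply Lemma \ref{lem.key} to $h(N_1),N_2,N_3$, with $X_2=h(N)$ and $X_3=hf(N)$. It shows that $\qftp(h(X)/N_2N_3)$ is stationary. So we can glue $h(X)$ and $N$. Let $e$ embed the result into $\fF$ over $N$.

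Put $c=eh(a)=ehf(a')$. The maps $eh$ and $ehf$ embed the model $N$ into $\fF$, and they fix $N_2$ and $N_3$ respectively. Hence $c\equiv_{N_2}a$ and $c\equiv_{N_3}a'$. Finally, $c$ lies in $eh(N_1)$, and $eh(N_1)\ind_DN_2N_3$.
\end{proof}

\subsection{From free groups to all groups}
\begin{prop}\label{prop.neigh}
Neighbours over $E$ in $\fC$ are amalgamable over $E$.
\end{prop}

\begin{proof}
Write $G=F/K$, with $F$ free and $|F|\leqslant|G|+\aleph_0$. Regard $\fC$ as an $F$-structure, and as a small substructure of a monster model $\fF$ of $T_F$. Enlarging $\fD$, we assume that $\fF$ is small in $\fD$. The set $\fF^K$ of fixed points of $K$ is a $G$-structure containing $\fC$. On it, the relations $\ind^\circ$ for $F$ and for $G$ agree.

By Lemmas \ref{lem.rich} and \ref{lem.ext}, there is a $\lambda$-rich model $D\supseteq E$ in $\fF$ with $D\ind^\circ_E\fC$, whose cardinality is small in the sense of $\fC$.

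Let $a,a'$ lie on an $E$-indiscernible sequence in $\fC$. Stretch this sequence inside $\fC$, until it is longer than the number of types over $D$ of such tuples in $\fF$. Then two of its terms have the same type over $D$ in $\fF$. It suffices to prove the proposition for these two terms, since in some order they are conjugate to $(a,a')$ over $E$ in $\fC$. So we may assume that $a\equiv_Da'$ in $\fF$.

Let $A,B\subseteq\fC$ satisfy $a\ind^\circ_EA$, $a'\ind^\circ_EB$ and $A\ind^\circ_EB$. As $D\ind^\circ_E\fC$, the same independences hold over $D$. Proposition \ref{prop.free} gives $c$ in $\fF$ with $c\ind^\circ_DAB$, and automorphisms $f\in\aut(\fF/DA)$ and $f'\in\aut(\fF/DB)$ with $f(a)=c=f'(a')$. Since $a\ind^\circ_ED$, also $c\ind^\circ_ED$, and so $c\ind^\circ_EAB$.

Let $N$ be a model in $\fC$ containing $E,A,B,a,a'$. Automorphisms of $\fF$ preserve $\fF^K$. Therefore $N$, $f(N)$ and $f'(N)$ generate a $G$-structure. Let $e$ embed it into $\fC$ over $N$. Then $ef$ and $ef'$ are embeddings of $N$ into $\fC$, so they preserve types in $\fC$. Hence $e(c)\equiv_{EA}a$ and $e(c)\equiv_{EB}a'$, and $e(c)\ind^\circ_EAB$.
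\end{proof}

The next two proofs adapt arguments of Kim and Pillay \cite{KimPi}.

\begin{theorem}[The Independence Theorem]\label{thm.IT}
Let $E\subseteq\fC$ be arbitrary, and let $a\equiv^{\Ls}_Ea'$. If $a\ind^\circ_EA$, $a'\ind^\circ_EB$ and $A\ind^\circ_EB$, then there is $c$ such that
$$c\equiv_{EA}a,\qquad c\equiv_{EB}a',\qquad c\ind^\circ_EAB.$$
\end{theorem}

\begin{proof}
Call a tuple $B^*$ \emph{good} if there is $c$ with $c\equiv_{EA}a$, $cB^*\equiv_Ea'B$ and $c\ind^\circ_EAB^*$. Goodness depends only on $\tp(B^*/EA)$. We have to show that $B$ is good.

For a tuple $x$, let $S(x)$ be the set of Lascar strong types over $E$ of those $B'$ for which $xB'\equiv_Ea'B$. The equivalence relation $S(x)=S(y)$ is bounded and $E$-invariant, so $S(a)=S(a')$. Hence there is $B'\equiv^{\Ls}_EB$ with $aB'\equiv_Ea'B$. Replacing $B'$ by a term of a long Morley sequence over $Ea$ which starts with $B'$, we may assume that $B'\ind^\circ_{Ea}AB$ (Remark \ref{rem.morley}). As $B'\ind^\circ_Ea$, we get $B'\ind^\circ_EaAB$. It follows that $a\ind^\circ_EAB'$, so $B'$ is good. It also follows that $A\ind^\circ_EBB'$.

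Take a chain $B'=B_0,B_1,\dots,B_n=B$ of neighbours over $E$. By extension over $EBB'$, we may assume that $A\ind^\circ_EB_0\dots B_n$. Suppose that $c$ witnesses that $B_i$ is good. Then
$$B_i\ind^\circ_Ec,\qquad B_{i+1}\ind^\circ_EA,\qquad c\ind^\circ_EA.$$
Proposition \ref{prop.neigh} gives $B^*$ with $B^*\equiv_{Ec}B_i$, $B^*\equiv_{EA}B_{i+1}$ and $B^*\ind^\circ_EcA$. Then $c\ind^\circ_EAB^*$, so $B^*$ is good, and therefore $B_{i+1}$ is good. By induction, $B$ is good.
\end{proof}

\begin{theorem}\label{thm.div}
The type $\tp(a/Eb)$ does not divide over $E$ if and only if $a\ind^\circ_Eb$. Consequently, $T_G$ is simple.
\end{theorem}

\begin{proof}
Suppose that the type does not divide. Take a long Morley sequence $(b_i)$ over $E$ starting with $b$. By compactness and maximality of types, there is $a'$ with $a'b_i\equiv_Eab$ for all $i$. By Remark \ref{rem.morley}, $a'\ind^\circ_Eb_i$ for some $i$. So $a\ind^\circ_Eb$.

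Conversely, let $a\ind^\circ_Eb$, and let $I=(b_i)_{i<\omega}$ be $E$-indiscernible with $b_0=b$. Choose $J$ of order type $\omega$ such that $J$ followed by $I$ is $E$-indiscernible, and put $E'=EJ$. Then $I$ is $E'$-indiscernible. The type $\qftp(G\cdot b_{\leqslant n}/G\cdot(E'b_{n+1}))$ is finitely satisfiable in $G\cdot J$, so $b_{n+1}\ind^\circ_{E'}b_{\leqslant n}$. By extension we may assume that $a\ind^\circ_EE'b_0$.

We find, by induction on $n$, a tuple $c\ind^\circ_{E'}b_{\leqslant n}$ with $cb_i\equiv_{E'}ab_0$ for all $i\leqslant n$. For $n=0$ take $c=a$. Given $c$ for $n$, apply Proposition \ref{prop.neigh} to the neighbours $b_0,b_{n+1}$ over $E'$. It gives $b^*$ with
$$b^*\equiv_{E'c}b_0,\qquad b^*\equiv_{E'b_{\leqslant n}}b_{n+1},\qquad b^*\ind^\circ_{E'}cb_{\leqslant n}.$$
Then $c\ind^\circ_{E'}b_{\leqslant n}b^*$. An automorphism over $E'b_{\leqslant n}$ sending $b^*$ to $b_{n+1}$ sends $c$ to a tuple which works for $n+1$. By saturation, $\tp(a/Eb)$ does not divide over $E$.

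Simplicity follows from the local character of $\ind^\circ$ and Fact \ref{fact.tp}.
\end{proof}

\begin{cor}\label{cor.fo}
If $T_G^{\mc}$ exists, then each of its completions is simple, $\ind^\circ$ is the forking independence, and $\ind^\circ$ satisfies the Independence Theorem over every model.
\end{cor}

\begin{proof}
In this case $\fC$ is an ordinary monster model. Tuples with the same type over a model have the same Lascar strong type over it, and forking equals dividing in simple theories.
\end{proof}

\subsection{Monoids}\label{sub.monoid}
For monoids, orbits no longer describe dividing. Already in an existentially closed $\mathbb N$-set the generator $\sigma$ is a bijection, so $a$ is definable over $\sigma(a)$, although it need not lie in the orbit of $\sigma(a)$. We therefore transfer the tree property directly. A similar transfer of combinatorial patterns is used for core companions in \cite{BBM}.

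\begin{theorem}\label{thm.monoid}
For every monoid $G$, the theory $T_G$ is simple. If $T_G^{\mc}$ exists, then all its completions are simple.
\end{theorem}

\begin{proof}
Let $F$ be the free group on the set $G$, so that $\cL^G\subseteq\cL^F$. Every $G$-structure is an $\cL^G$-substructure of an $F$-structure: embed it into a monster model of $T$, and extend each $\sigma_g$ to an automorphism.

Let $\Pi(x)$ consist of the equations $\sigma_1x=x$ and $\sigma_g\sigma_hx=\sigma_{gh}x$ for $g,h\in G$. For a tuple of variables we impose these equations on each coordinate. In an $F$-structure, the solutions of $\Pi$ form an $\cL$-substructure. They are also closed under $\sigma_u$ for $u\in G$. Indeed, if $x$ satisfies $\Pi$, then $\sigma_1\sigma_ux=\sigma_ux$ and
$$\sigma_g\sigma_h\sigma_ux=\sigma_g\sigma_{hu}x=\sigma_{ghu}x=\sigma_{gh}\sigma_ux.$$
So the solutions of $\Pi$ form a $G$-structure.

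Suppose that $\varphi=\exists z\,\varphi_0(x,y,z)$ and $\psi=\exists w\,\psi_0(\bar y,w)$ witness the tree property for $T_G$, with $\varphi_0$ and $\psi_0$ quantifier free. By the previous paragraph, the formula
$$\psi_0(\bar y,w)\wedge\bigwedge_{i\leqslant k}\varphi_0(x,y_i,z_i)$$
is inconsistent with $T_F\cup\Pi(x\bar y\bar zw)$. By compactness, a finite part $\Pi_0$ of $\Pi$ suffices. Put
$$\varphi'=\exists z\big(\varphi_0\wedge\Pi_0(xyz)\big),\qquad\psi'=\exists w\big(\psi_0\wedge\Pi_0(\bar yw)\big).$$
Then $\psi'(\bar y)\wedge\bigwedge_i\varphi'(x,y_i)$ is inconsistent with $T_F$.

Embed the $G$-structure containing the tree into an $F$-structure. All its elements satisfy $\Pi$, so the same tree witnesses the tree property of $T_F$, with $\varphi'$ and $\psi'$. This contradicts Theorem \ref{thm.div}.
\end{proof}

\subsection{Amalgamation in all dimensions}\label{sub.n}
In this subsection we keep the assumptions of Section \ref{sec.galois}. Let $M$ be a model in $\fC$, and let $[n]=\{1,\dots,n\}$ with $n\geqslant2$.

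\begin{definition}
An \emph{$n$-system over $M$} consists of closed sets $A_s\supseteq M$ for $s\subsetneq[n]$, and of $\cL^G$-embeddings $j_{ts}\colon A_t\to A_s$ over $M$ for $t\subseteq s$. We require that $j_{ss}=\id$ and $j_{ts}j_{ut}=j_{us}$. We also require, for each $s$, that the sets $j_{\{i\}s}(A_{\{i\}})$ with $i\in s$ are independent over $M$, and that $A_s$ lies in the algebraic closure of $M$ and these sets.

A \emph{solution} is a family of $\cL^G$-embeddings $j_s\colon A_s\to\fC$ over $M$ such that $j_sj_{ts}=j_t$ and the $n$ sets $j_{\{i\}}(A_{\{i\}})$ are independent over $M$.
\end{definition}

By Lemma \ref{lem.closed} all these embeddings preserve types. So solvability of all $n$-systems is the usual $n$-amalgamation of types of closed sets.

The next lemma is the coheir argument of \cite[Proposition 1.6]{PKM}; see also \cite{Sch}. We include it because $M$ need not be a model of $T^{\mc}$.

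\begin{lemma}\label{lem.unique}
Let $(B_i)_{i\in I}$ and $(B_i')_{i\in I}$ be finite families of subsets of $\fD$, each independent over $M$. Suppose that every $\qftp(B_i/M)$ is finitely satisfiable in $M$. For $s\subseteq I$ put $\bar B_s=\acl(M\cup\bigcup_{i\in s}B_i)$, and define $\bar B'_s$ likewise. Let $\mathcal S$ be a downward closed family of subsets of $I$. Let $h_s\colon\bar B_s\to\bar B'_s$, for $s\in\mathcal S$, be elementary bijections with $h_t\subseteq h_s$ whenever $t\subseteq s$. Then $\bigcup_{s\in\mathcal S}h_s$ is elementary.
\end{lemma}

\begin{proof}
If all members of $\mathcal S$ have at most one element, use stationarity over $\acl(M)$. Otherwise let $s\in\mathcal S$ be maximal with $|s|\geqslant2$. By induction on $|\mathcal S|$, the union of the other maps extends to some $h\in\aut(\fD)$. Then $k=h^{-1}h_s$ is an elementary permutation of $\bar B_s$ which fixes $\bar B_t$ pointwise for all $t\subsetneq s$. It suffices to show that $k$ is elementary over the union of the sets $\bar B_t$ with $t\in\mathcal S\setminus\{s\}$.

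Suppose that $\varphi(c,d)\wedge\neg\varphi(k(c),d)$ holds, with $c$ in $\bar B_s$ and $d=(d_t)_{t\neq s}$, where $d_t$ is in $\bar B_t$. Choose a finite tuple $b$ in $\bigcup_{i\notin s}B_i$ and formulas $\theta_t(z_t,y)$ over $\bar B_{s\cap t}$ such that $\theta_t(d_t,b)$ holds, and $\theta_t(z_t,y)$ has finitely many solutions for each value of $y$.

For $i\notin s$, the type $\qftp(B_i/\bar B_{I\setminus\{i\}})$ is finitely satisfiable in $M$ by Lemma \ref{lem.fs}. Replacing the parts of $b$ one at a time, we see that $\qftp(b/\bar B_s)$ is finitely satisfiable in $M$. By quantifier elimination, some tuple $y$ in $M$ therefore satisfies
$$\exists z\Big(\bigwedge_t\theta_t(z_t,y)\wedge\varphi(c,z)\wedge\neg\varphi(k(c),z)\Big).$$
The witnesses $z_t$ lie in $\bar B_{s\cap t}$, and $s\cap t\subsetneq s$. So they are fixed by $k$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm.n}
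Over a full model $M$, every $n$-system has a solution. In particular, if $T_G^{\mc}$ exists, then it has $n$-amalgamation over every model, for all $n$.
\end{theorem}

\begin{proof}
Put $\bar M=\acl(M)$ and $\bar A_s=\acl(A_s)$. By Proposition \ref{prop.full}(3), we have $\bar A_s=\dcl(A_s\bar M)$. As $M$ is existentially closed in $\fC$, the type $\qftp(A_s/M)$ is finitely satisfiable in $M$, hence stationary. So $j_{ts}\cup\id_{\bar M}$ extends uniquely to an elementary map $\bar\jmath_{ts}\colon\bar A_t\to\bar A_s$.

For $g\in G$, fix an elementary extension $\tau_g$ of $\sigma_g|_M$ to $\bar M$. In the same way, $\sigma_g|_{A_s}\cup\tau_g$ extends uniquely to an elementary permutation $\tau_{g,s}$ of $\bar A_s$. By uniqueness, the maps $\bar\jmath_{ts}$ compose correctly, and $\bar\jmath_{ts}\tau_{g,t}=\tau_{g,s}\bar\jmath_{ts}$.

Choose elementary maps $e_{\{i\}}\colon\bar A_{\{i\}}\to\fD$ over $\bar M$ such that the sets $B_i=e_{\{i\}}(A_{\{i\}})$ are independent over $M$, and put $e_\emptyset=\id_{\bar M}$. By induction on $|s|\geqslant 2$, we define elementary bijections $e_s\colon\bar A_s\to\bar B_s$ with $e_s\bar\jmath_{ts}=e_t$. By Lemma \ref{lem.unique}, the union of the maps $e_t\bar\jmath_{ts}^{\,-1}$ for $t\subsetneq s$ is elementary, and we extend it to $\bar A_s$.

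Now fix $g$ and apply Lemma \ref{lem.unique} to the maps $e_s\tau_{g,s}e_s^{-1}$ for $s\subsetneq[n]$. Their union is elementary. On each $e_s(A_s)$ these maps give the transported action of $G$. So the sets $e_s(A_s)$ generate a $G$-structure, and embedding it into $\fC$ over $M$ gives a solution. The last assertion follows from Proposition \ref{prop.full}(2).
\end{proof}

One may hope that the Independence Theorem holds for types over \emph{every} existentially closed model, as it does in Corollary \ref{cor.fo}. This is false, already for fields.

\begin{example}\label{ex.noIT}
Let $T$ be the theory of domains of characteristic $0$, and let $G=\bigoplus_{n<\omega}\ZZ/2\ZZ$. Choose $\fC$ so that it contains a $G$-fixed square root $i$ of $-1$, and let $M\ni i$ be a countable model in $\fC$.

For each of the $2^{\aleph_0}$ characters $\chi\colon G\to\{\pm1\}$, there is $a_\chi\in\fC^\times$ with $\sigma_ga_\chi=\chi(g)a_\chi$ for all $g$; it is obtained by adjoining a transcendental element to $M$. These elements lie in distinct square classes. Indeed, if $d^2=a_\chi/a_{\chi'}$ and $\chi(g)\neq\chi'(g)$, then $\sigma_gd=\pm id$, and so $\sigma_g^2d=-d$, which is impossible. Hence there is $\chi\neq1$ such that the square class of $a=a_\chi$ does not meet $M$.

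Take a model $N\supseteq Ma$, and take $N'b\equiv_MNa$ with $N'\ind_MN$. Let $L$ be the compositum of $N$ and $N'$. The element $b/a$ is fixed by $G$. It is not a square in $L$. Otherwise, since $\qftp(N'/N)$ is finitely satisfiable in $M$, the element $m/a$ would be a square in $N$ for some $m\in M^\times$. So the action extends to $L(c)$, where $c^2=b/a$, by $\sigma_gc=\chi(g)c$.

Embed $L(c)$ into $\fC$ over $N$, let $b^*$ be the image of $b$, and put $q(x,y)=\tp(ab^*/M)$. Then $b^*\equiv_Ma$ and $b^*\ind^\circ_Ma$. For a fixed $g$ with $\chi(g)=-1$, the type $q$ says that $y/x$ is the square of a non-zero element negated by $\sigma_g$. The product of two such elements is fixed by $\sigma_g$. Therefore
$$q(x_1,x_2)\cup q(x_2,x_3)\cup q(x_1,x_3)$$
has no realization, and the Independence Theorem for types fails over $M$.
\end{example}

\subsection{From superstability to supersimplicity}
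We return once more to the standing assumptions on $T$. For a finite tuple $a$, let $\Ur(a/E)$ and $\SU(a/E)$ be the foundation ranks of dividing extensions in $\fD$ and in $\fC$ respectively. We call $T$ \emph{superstable}, and $T_G$ \emph{supersimple}, if the corresponding rank is always an ordinal. The symbols $\oplus$ and $\otimes$ denote the natural sum and product of ordinals.

The next lemma is a form of a bound of de Jongh and Parikh \cite{dJP}.

\begin{lemma}\label{lem.ord}
For a non-increasing sequence of ordinals $\alpha=(\alpha_n)_{n<\omega}$ with eventual value $\alpha_\infty$, write $\alpha_n=\alpha_\infty+\delta_n$ and put
$$\rho(\alpha)=(\omega\otimes\alpha_\infty)\oplus\bigoplus_n\delta_n.$$
Then $\rho$ is strictly increasing for the pointwise order. In particular, $\rho(\alpha)\leqslant\omega\otimes\alpha_0$.
\end{lemma}

\begin{proof}
Let $\alpha'<\alpha$. If $\alpha'_\infty=\alpha_\infty$, the claim is clear. Otherwise write $\alpha_\infty=\alpha'_\infty+\varepsilon$, and let $\gamma$ be the leading exponent of $\varepsilon$. We have $\delta'_n\leqslant\varepsilon\oplus\delta_n$ for all $n$, and $\delta'_n=0$ for $n\geqslant N$, say. So it suffices to check that
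$$(\omega\otimes\alpha'_\infty)\oplus(N\otimes\varepsilon)<\omega\otimes\alpha_\infty.$$
Since $N\otimes\varepsilon<\omega^{\gamma+1}$, the Cantor normal forms of the two sides agree above $\omega^{\gamma+1}$, and the right side has the larger coefficient at $\omega^{\gamma+1}$. For the last assertion, compare $\alpha$ with the constant sequence $\alpha_0$.
\end{proof}

The following proof is modelled on Hall's proof that polycyclic group rings are Noetherian \cite{Hall}.

\begin{theorem}\label{thm.super}
Let $T$ be superstable, and let $G$ have a poly-$\ZZ$ subgroup of Hirsch length $h$ and finite index $m$. Then $T_G$ is supersimple, and for all finite tuples $a$ and all $E$,
$$\SU(a/E)\leqslant(\omega^h\cdot m)\otimes\Ur(a/G\cdot E).$$
\end{theorem}

\begin{proof}
For $H\leqslant G$ and an $H$-invariant set $E\subseteq\fC$, let $r_H(a/E)$ be the foundation rank in which a step is the passage to an $H$-invariant $E'\supseteq E$ in $\fC$ with $Ha\nind_EE'$. By base monotonicity, $r_H(a/E)$ does not increase when $E$ grows. We have $r_{\{1\}}\leqslant\Ur$, and $r_G(a/G\cdot E)=\SU(a/E)$ by Theorem \ref{thm.div}.

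\smallskip\noindent\textbf{Claim.} Let $K=H\rtimes\langle t\rangle\leqslant G$, with $t$ of infinite order, and let $E$ be $K$-invariant. Then $r_K(a/E)\leqslant\omega\otimes r_H(a/E)$.

\smallskip\noindent\emph{Proof of the claim.} We may assume that $r_H(a/E)$ is an ordinal. Put
$$A_n=\bigcup_{i<n}Ht^ia,\qquad\alpha_n(E)=r_H(t^na/EA_n).$$
The map $\sigma_t$ permutes $\fC$, and it preserves $\ind$ and $H$-invariance. Hence $\alpha_n(E)=r_H(t^{n+1}a/E\cup tA_n)\geqslant\alpha_{n+1}(E)$.

Let $E'\supseteq E$ be $K$-invariant with $Ka\nind_EE'$. Then $\alpha(E')\leqslant\alpha(E)$ pointwise. By finite character and a shift by a power of $t$, we have $A_n\nind_EE'$ for some $n$. By transitivity, $Ht^ia\nind_{EA_i}E'A_i$ for some $i$, and so $\alpha_i(E')<\alpha_i(E)$. Thus $\rho(\alpha(E))$ drops at every step for $r_K$. Lemma \ref{lem.ord} gives
$$r_K(a/E)\leqslant\rho(\alpha(E))\leqslant\omega\otimes r_H(a/E),$$
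which proves the claim.

\smallskip
Now let $H$ be the given poly-$\ZZ$ subgroup. Applying the claim $h$ times, we get $r_H\leqslant\omega^h\otimes\Ur$. Write $G=Hg_1\cup\dots\cup Hg_m$, and for $G$-invariant $E$ consider the ordinal
$$\bigoplus_{i\leqslant m}r_H\Big(g_ia\Big/E\cup\bigcup_{j<i}Hg_ja\Big).$$
By transitivity, it drops at every step for $r_G$. Each summand is at most $\omega^h\otimes\Ur(g_ia/E)=\omega^h\otimes\Ur(a/E)$, and the theorem follows.
\end{proof}

\begin{example}\label{ex.rank}
Let $T$ be the theory of $\CC$-vector spaces, so that $G$-structures are $\CC[G]$-modules. Let $a\in\fC$ generate a free module. Then $\Ur(a)=1$, and for left ideals $I\subsetneq J$ we have $a\nind^\circ_{Ia}Ja$. So $\SU(a)$ is at least the ordinal length $\ell(\CC[G])$ of Gulliksen \cite{Gul}, defined by
$$\ell(V)=\sup\{\ell(V/W)+1\mid0\neq W\leqslant V\}.$$
Induction on $\ell(W)$ shows that $\ell(V)\geqslant\ell(V/W)+\ell(W)$.

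Let $R_h=\CC[t_1^{\pm1},\dots,t_h^{\pm1}]$. The module $R_h/(t_h-1)^n$ has a filtration with $n$ quotients isomorphic to $R_{h-1}$. Hence $\ell(R_h)\geqslant\omega^h$. For $G=\ZZ^h\times\ZZ/m\ZZ$ we have $\CC[G]\cong R_h^m$, so $\SU(a)=\omega^h\cdot m$. Thus the bound in Theorem \ref{thm.super} is attained.

If $\CC[G]$ is not left Noetherian, then $\SU(a)=\infty$. A group with a Noetherian group algebra satisfies the maximal condition on subgroups. So, among virtually solvable groups, the virtually polycyclic ones are exactly those for which superstability of $T$ always implies supersimplicity of $T_G$.
\end{example}

\section{Postlude}\label{sec.post}
Theorem A leaves no condition on the group, but we have not settled the following finer questions.

\begin{question}
Let $G$ be a monoid. What is dividing in $T_G$? If $T_G^{\mc}$ does not exist, does non-dividing satisfy extension over every set?
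\end{question}

\begin{question}
Is there a version of Theorem \ref{thm.n} which does not assume elimination of imaginaries?
\end{question}

By Theorem \ref{thm.IT}, a positive answer to the next question would give the Independence Theorem over every algebraically closed set of imaginaries.

\begin{question}
Let $G$ be a group. Do Lascar strong types coincide with strong types in $T_G^{\mc}$?
\end{question}

\begin{question}
Suppose that $T_G$ is supersimple for every superstable $T$. Must the group $G$ be virtually polycyclic?
\end{question}

By Example \ref{ex.rank}, a positive answer to the last question would follow from the classical conjecture that only virtually polycyclic groups have Noetherian group algebras.

\end{document}
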